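# A short proof of the stochastic sewing lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page proof of Lê's stochastic sewing lemma at full strength: all moments $m\ge2$, no continuity assumption, arbitrary partitions, uniqueness, and the original constants. We start from an arbitrary partition and repeatedly bisect all its cells. The Riemann sums converge geometrically, and a counting argument shows that the limit does not depend on the starting partition. The same proof shows that quantitative hypotheses are needed only at midpoints.

## 1. The theorem

Fix a real number $m\ge2$, times $0\le S<T$, and a filtered probability space whose $\sigma$-field $\mathcal F_0$ contains the null sets. Write $\|\cdot\|$ for the norm of $L_m=L^m(\Omega;\mathbb R^d)$ and $\mathbb E_s=\mathbb E[\,\cdot\mid\mathcal F_s]$.

Let $\kappa=\kappa_{m,d}$ be the constant in the Burkholder–Davis–Gundy inequality [BDG]. That inequality, followed by the triangle inequality in $L^{m/2}$, states that martingale differences $D_1,\dots,D_N\in L_m$ satisfy

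$$
\Big\|\sum_i D_i\Big\|\le\kappa\Big\|\sum_i|D_i|^2\Big\|_{L^{m/2}}^{1/2}\le\kappa\Big(\sum_i\|D_i\|^2\Big)^{1/2}.\tag{1}
$$

This is the only result we quote. We need only the inequality between the outer terms, and the appendix recalls an elementary proof of it.

A *partition* $\pi$ of $[s,t]$ is a finite subset of $[s,t]$ containing $s$ and $t$. Its *cells* are the intervals $[u,v]$ between consecutive points, and $|\pi|$ is the largest cell length. For a two-parameter process $A$, put

$$
A(\pi)=\sum_{\text{cells }[u,v]\text{ of }\pi}A_{u,v},\qquad \delta A_{s,u,t}=A_{s,t}-A_{s,u}-A_{u,t}.
$$

**Theorem 1** (Lê [L1, Theorem 2.1]). *For $S\le s\le t\le T$, let $A_{s,t}\in L_m$ be $\mathcal F_t$-measurable. Suppose there are $\Gamma_1,\Gamma_2\ge0$ and $\varepsilon_1,\varepsilon_2>0$ such that, for all $S\le s\le u\le t\le T$,*

$$
\|\mathbb E_s\delta A_{s,u,t}\|\le\Gamma_1(t-s)^{1+\varepsilon_1},\qquad
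\|\delta A_{s,u,t}-\mathbb E_s\delta A_{s,u,t}\|\le\Gamma_2(t-s)^{\frac12+\varepsilon_2}.\tag{2}
$$

*Put $C_1=\Gamma_1/(1-2^{-\varepsilon_1})$ and $C_2=\kappa\Gamma_2/(1-2^{-\varepsilon_2})$. Then there is an adapted, $L_m$-integrable process $(\mathcal A_t)_{S\le t\le T}$ with $\mathcal A_S=0$ and the following properties.*

**(i)** *For all $S\le s\le t\le T$,*

$$
\begin{aligned}
\|\mathcal A_t-\mathcal A_s-A_{s,t}\|&\le C_1(t-s)^{1+\varepsilon_1}+C_2(t-s)^{\frac12+\varepsilon_2},\\
\|\mathbb E_s(\mathcal A_t-\mathcal A_s-A_{s,t})\|&\le C_1(t-s)^{1+\varepsilon_1}.
\end{aligned}
$$

**(ii)** *For each $t$, $A(\pi)\to\mathcal A_t$ in $L_m$ as $|\pi|\to0$, along arbitrary partitions $\pi$ of $[S,t]$.*

**(iii)** *Every adapted, $L_m$-integrable process that vanishes at $S$ and satisfies (i), with any finite constants in place of $C_1,C_2$, is a modification of $\mathcal A$.*

## 2. Previous proofs and what is new

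The deterministic sewing lemma is due to Gubinelli [Gu] and to Feyel and de La Pradelle [FP]. Lê's insight was to combine the dyadic argument of [FP] with Doob's decomposition and (1). This quickly gives convergence along the dyadic partitions of an interval. The remaining work is to show that the limit is additive in the interval and that all other partitions give the same limit. It has been handled in three ways.

**Allocation.** Lê [L1, Lemmas 2.13–2.15] uses a combinatorial lemma adapted from Yaskov [Y], which distributes the points of a partition over a dyadic tree and produces four-point remainders. He deduces a bound uniform over partitions, and then a Cauchy property. A separate dyadic estimate gives the constants. The extensions [L2, MP] retain the allocation lemma.

**Restricted statements.** Friz and Hairer [FH, §4.6] treat continuous $A$. Gerencsér [Ge] proves a shifted variant using only partitions with comparable cell lengths. Butkovsky [B, Theorem 2.3] assumes that the Riemann sums converge, and notes that this considerably simplifies the proof.

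**A fixed grid.** Bally and Löcherbach [BL, §2], building on [ABC], prove an $L^2$ variant for flows. They estimate the effect of inserting at most one point per cell. They take a limit along the grids $2^{-n}\mathbb Z$ restricted to $[s,t]$, with the endpoints added. The flow property, which corresponds to additivity, follows by inserting one more point.

The fixed grid is the shortest route I know in the literature. To reach Theorem 1 by it, three further steps are needed once the additive limit has been constructed:

1. Compare $A_{s,t}$ with the grid sum at a level matched to $t-s$, to obtain local bounds.
2. Sum those bounds with another martingale estimate, to reach arbitrary partitions.
3. Sum a second dyadic series to recover $C_1$ and $C_2$, since the fixed grid does not cut $[s,t]$ into halves.

**What is new.** We apply the dyadic argument to the arbitrary partition itself. A single geometric series then gives estimate (4) below, which contains both (i), with its constants, and (ii). It remains only to check that two starting partitions give the same limit. Here a crude bound suffices, because its constant may depend on the two partitions.

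The proof therefore needs no allocation lemma, no coarsening procedure, no fixed grid, and none of the three extra steps. It also works under weaker hypotheses (Theorem 2). To my knowledge, this argument and that weakening are new.

The ingredients are credited as follows. Inequality (3) and the uniqueness argument are Lê's. Bisection comes from [FP]. An analogue of the case $K=1$ of the lemma below is [BL, Lemma 2.1]. Everything we use from these sources is proved here.

## 3. Proof of Theorem 1

Taking $s=u=t$ in (2) gives $A_{s,s}=0$, so intervals of length zero are trivial. Fix $s<t$ and write $\ell=t-s$.

Let $\pi$ be a partition of $[s,t]$. Suppose each cell $[u,v]$ carries an $\mathcal F_v$-measurable $Z_{u,v}\in L_m$ with $\|\mathbb E_uZ_{u,v}\|\le\alpha(v-u)$ and $\|Z_{u,v}-\mathbb E_uZ_{u,v}\|\le\beta\sqrt{v-u}$. Then

$$
\Big\|\sum Z_{u,v}\Big\|\le\alpha\ell+\kappa\beta\sqrt\ell,\qquad
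\Big\|\mathbb E_s\sum Z_{u,v}\Big\|\le\alpha\ell.\tag{3}
$$

Indeed, $\sum\mathbb E_uZ_{u,v}$ has norm at most $\alpha\ell$. The rest, $\sum(Z_{u,v}-\mathbb E_uZ_{u,v})$, is a sum of martingale differences. It is annihilated by $\mathbb E_s$ and has norm at most $\kappa\beta\sqrt\ell$ by (1).

Set $\varphi(h)=\Gamma_1\ell\,h^{\varepsilon_1}+\kappa\Gamma_2\sqrt\ell\,h^{\varepsilon_2}$.

**Lemma.** *If $\rho$ is obtained from $\pi$ by inserting at most $K$ points into each cell, then*

$$
\|A(\rho)-A(\pi)\|\le K\varphi(|\pi|),\qquad
\|\mathbb E_s(A(\rho)-A(\pi))\|\le K\Gamma_1\ell\,|\pi|^{\varepsilon_1}.
$$

*Proof.* For $K=1$ we have $A(\pi)-A(\rho)=\sum Z_{u,v}$, where $Z_{u,v}=\delta A_{u,r,v}$ if the cell $[u,v]$ receives a point $r$, and $Z_{u,v}=0$ otherwise. By (2), we may apply (3) with $\alpha=\Gamma_1|\pi|^{\varepsilon_1}$ and $\beta=\Gamma_2|\pi|^{\varepsilon_2}$.

For general $K$, insert the points in $K$ rounds, at most one per cell in each round. The mesh never increases, so the triangle inequality gives the claim. ∎

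**Step 1: bisect.** Let $\pi_n$ be obtained by cutting each cell of $\pi$ into $2^n$ equal parts. The lemma with $K=1$ gives

$$
\|A(\pi_{n+1})-A(\pi_n)\|\le\varphi(2^{-n}|\pi|).
$$

These bounds are summable, so $A(\pi_n)$ has a limit $I(\pi)$ in $L_m$. Summing both bounds of the lemma over $n\ge0$ gives

$$
\begin{aligned}
\|I(\pi)-A(\pi)\|&\le C_1\ell\,|\pi|^{\varepsilon_1}+C_2\sqrt\ell\,|\pi|^{\varepsilon_2},\\
\|\mathbb E_s(I(\pi)-A(\pi))\|&\le C_1\ell\,|\pi|^{\varepsilon_1}.
\end{aligned}\tag{4}
$$

**Step 2: the limit does not depend on $\pi$.** Let $\sigma$ be another partition of $[s,t]$. Choose an integer $K$ such that all cells of $\pi$ and of $\sigma$ have length at least $\ell/K$.

Put $h_n=2^{-n}\ell$. All cells of $\pi_n$ and of $\sigma_n$ have length between $h_n/K$ and $h_n$. Hence the interior of a cell of either partition contains at most $K$ points of the other. Comparing both with $\pi_n\cup\sigma_n$ by the lemma, we get

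$$
\|A(\pi_n)-A(\sigma_n)\|\le2K\varphi(h_n)\longrightarrow0,
$$

since $K$ does not depend on $n$. Thus $I(\pi)=I(\sigma)$. Call this common value $I_{s,t}$.

**Step 3: properties (i) and (ii).** Set $\mathcal A_S=0$ and $\mathcal A_t=I_{S,t}$ for $t>S$. Each $\mathcal A_t$ is an $L_m$-limit of $\mathcal F_t$-measurable variables, so $\mathcal A$ is adapted and $L_m$-integrable.

Bisection acts on each cell separately, so for $S<s<t$,

$$
I_{S,t}=I(\{S,s,t\})=I_{S,s}+I_{s,t}.
$$

Hence $I(\pi)=\mathcal A_t-\mathcal A_s$ in (4). Taking $\pi=\{s,t\}$ gives (i). Taking $s=S$ and letting $|\pi|\to0$ gives (ii).

**Step 4: uniqueness.** Let $\mathcal B$ be a process as in (iii), with constants $C_1',C_2'$. Put $Z_{u,v}=\mathcal B_v-\mathcal B_u-A_{u,v}$. For a partition $\pi$ of $[S,t]$ we have $\sum Z_{u,v}=\mathcal B_t-A(\pi)$, and (3) applies with

$$
\alpha=C_1'|\pi|^{\varepsilon_1},\qquad \beta=2C_1'|\pi|^{\frac12+\varepsilon_1}+C_2'|\pi|^{\varepsilon_2}.
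$$

So $A(\pi)\to\mathcal B_t$ in $L_m$ as $|\pi|\to0$. By (ii), $\mathcal B_t=\mathcal A_t$ almost surely. This completes the proof of Theorem 1. ∎

## 4. A by-product: rates are needed only at midpoints

Step 1 inserts only midpoints, and Step 2 needs no rate of decay. This gives a stronger theorem. We state it for summable moduli, as was done in the deterministic case in [FPM].

Let $\omega,\omega_1,\omega_2:[0,\infty)\to[0,\infty)$ be nondecreasing. Assume that $\omega(h)\to0$ as $h\to0$, and that

$$
\bar\omega_j(h):=\sum_{n\ge0}\omega_j(2^{-n}h)<\infty\qquad(j=1,2).
$$

Then $\bar\omega_j(h)\to0$ as $h\to0$, because $\bar\omega_j$ is nondecreasing and $\bar\omega_j(2^{-k})$ is a tail of the convergent series $\bar\omega_j(1)$.

**Theorem 2.** *Let $A_{s,t}\in L_m$ be $\mathcal F_t$-measurable. Suppose that, for all $S\le s\le u\le t\le T$,*

$$
\|\mathbb E_s\delta A_{s,u,t}\|\le(t-s)\,\omega(t-s),\qquad
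\|\delta A_{s,u,t}-\mathbb E_s\delta A_{s,u,t}\|\le\sqrt{t-s}\;\omega(t-s).
$$

*Suppose also that, for $u=(s+t)/2$, these two bounds hold with $\omega_1$ and $\omega_2$ respectively in place of $\omega$. Then there is an adapted, $L_m$-integrable process $\mathcal A$ with $\mathcal A_S=0$ such that, for all $s<t$ and all partitions $\pi$ of $[s,t]$,*

$$
\begin{aligned}
\|\mathcal A_t-\mathcal A_s-A(\pi)\|&\le(t-s)\,\bar\omega_1(|\pi|)+\kappa\sqrt{t-s}\;\bar\omega_2(|\pi|),\\
\|\mathbb E_s(\mathcal A_t-\mathcal A_s-A(\pi))\|&\le(t-s)\,\bar\omega_1(|\pi|).
\end{aligned}\tag{5}
$$

*Among adapted, $L_m$-integrable processes vanishing at $S$, it is determined up to modification by the cases $\pi=\{s,t\}$ of (5).*

*Proof.* The difference $A(\pi_n)-A(\pi_{n+1})$ is the sum of $\delta A_{u,(u+v)/2,v}$ over the cells $[u,v]$ of $\pi_n$. Apply (3) with $\alpha=\omega_1(2^{-n}|\pi|)$ and $\beta=\omega_2(2^{-n}|\pi|)$, and sum over $n$. This shows that $I(\pi)$ exists and satisfies (4) with the right-hand sides of (5).

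Taking $\alpha=\beta=\omega(|\pi|)$ in the proof of the lemma gives its first bound with $\varphi(h)=(\ell+\kappa\sqrt\ell)\,\omega(h)$. This tends to zero with $h$, so Steps 2 and 3 apply unchanged and give (5).

For uniqueness, use Step 4 with $\alpha=\bar\omega_1(|\pi|)$ and $\beta=2|\pi|^{1/2}\bar\omega_1(|\pi|)+\kappa\bar\omega_2(|\pi|)$. ∎

In particular, the constants in Theorem 1 may be computed from the best $\Gamma_1,\Gamma_2$ for midpoint triples alone.

The condition $\omega(h)\to0$ cannot be weakened to boundedness. Let $g(x)$ be the distance from $x$ to $\mathbb Z$, and put $A_{s,t}=(t-s)\,g(\log_2(t-s))$, with $A_{s,s}=0$. Then $\delta A$ vanishes at midpoints, and $|\delta A_{s,u,t}|\le t-s$ for all triples. But the uniform partitions of $[0,1]$ into $2^n$ and $3\cdot2^n$ cells have Riemann sums $0$ and $g(\log_23)>0$ respectively.

## Appendix: the martingale inequality

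This appendix is not needed if (1) is accepted. It recalls the known argument (see [P, R]) giving the outer inequality of (1), for the Euclidean norm on $\mathbb R^d$, with constant $\sqrt{m-1}$. Both theorems therefore also hold with this value of $\kappa$.

By induction, it suffices to show that

$$
\|X+Y\|^2\le\|X\|^2+(m-1)\|Y\|^2\qquad\text{whenever }X,Y\in L_m\text{ and }\mathbb E[Y\mid X]=0.
$$

For $\eta>0$, put $V_r=(\eta+|X+rY|^2)^{1/2}$ and $f(r)=\mathbb EV_r^m$. Dominated convergence allows us to differentiate twice under the expectation. We get $f'(0)=m\,\mathbb E[V_0^{m-2}\langle X,Y\rangle]=0$ and, by Hölder's inequality,

$$
f''(r)\le m(m-1)\,\mathbb E[V_r^{m-2}|Y|^2]\le m(m-1)f(r)^{1-2/m}\|Y\|^2.
$$

Since $2/m\le1$, the function $F=f^{2/m}$ satisfies $F'(0)=0$ and $F''\le\frac2mf^{2/m-1}f''\le2(m-1)\|Y\|^2$. Hence $F(1)\le F(0)+(m-1)\|Y\|^2$. Let $\eta\to0$. ∎
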